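\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Cl}{\mathfrak{C}^+_{ns}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A short determination of the cuspidal divisor class group of $X^+_{ns}(p^k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlucci described the cuspidal divisor class group of the non-split Cartan
curve $X^+_{ns}(p^k)$, $p\ge5$, by means of a Stickelberger ideal in
$\Z[(\Z/p^k\Z)^*/\{\pm1\}]$. We give a short proof of this theorem and of the
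resulting class number formula. The proof does not assume the Kubert--Lang
description of the units of $X(p^k)$. It also replaces the computation of
multipliers of Klein forms by an evaluation at elliptic points.
\end{abstract}

\section{Motivation and overview}

Fix a prime $p\ge5$ and a power $N=p^k$, $k\ge1$. The normalizer of a non-split
Cartan subgroup of $GL_2(\Z/N\Z)$ defines a modular curve $X=X^+_{ns}(N)$.
These curves owe their prominence to Serre's uniformity question on the Galois
representations of elliptic curves \cite{Serre}. A \emph{modular unit} on $X$
is a function whose zeros and poles all lie at the cusps. The \emph{cuspidal
divisor class group} $\Cl(N)$ is the group of degree $0$ divisors supported at
the cusps, modulo the divisors of modular units.

For $X(N)$, Kubert and Lang showed that the units are products of Siegel
functions \cite{KL4}. They expressed the class group through a Stickelberger
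ideal, as in the theory of cyclotomic fields \cite[Chapter 5]{KL}. Products of
Siegel functions over Cartan orbits were used on $X^+_{ns}(p)$ in \cite{BBM},
and Carlucci \cite{Car} found the whole unit group of $X$.

To state the result, choose a quadratic non-residue $\epsilon$ modulo $p$ and put
\[
A=(\Z/N\Z)[\sqrt\epsilon],\qquad H=(\Z/N\Z)^*/\{\pm1\},\qquad R=\Z[H].
\]
For $s=x+y\sqrt\epsilon\in A^*$ write
\[
T(s)=x,\qquad |s|=s\bar s,\qquad [s]=\pm|s|\in H,\qquad
\beta(s)=\frac N2B_2\Big(\Big\langle\frac xN\Big\rangle\Big).
\]
Here $B_2(z)=z^2-z+\frac16$, and $\langle\,\cdot\,\rangle$ is the fractional
part. Set
\[
\theta=\sum_{s\in A^*/\{\pm1\}}\beta(s)\,[s]^{-1}\in\Q[H],
\qquad d=\frac{12}{\gcd(12,p+1)}.
\]
The degree of an element of $\Q[H]$ is the sum of its coefficients. Let $R_0$
and $R_d$ be the ideals of $R$ on which the degree is, respectively, zero and
divisible by $d$. The cusps of $X$ are indexed by $H$
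(Proposition~\ref{cusps}), so $R$ is the group of cuspidal divisors.

\medskip\noindent
\textbf{Main Theorem \ref{main}} (Carlucci). \emph{The divisors of the modular
units of $X^+_{ns}(p^k)$ form the ideal $R\theta\cap R=R_d\theta$. Hence
$\Cl(p^k)$ is an $R$-module, and $\Cl(p^k)\cong R_0/R_d\theta$.}
\medskip

The only earlier proof we know is that of \cite{Car}. It takes three theorems
from Kubert and Lang: the Siegel functions generate the units of $X(N)$, they
are independent up to one relation, and the level of a product is governed by
quadratic relations. It then compares exponents along Cartan orbits and
computes the multiplier of a product of Klein forms, including a sign that
depends on $p$ modulo $4$. The equality $R\theta\cap R=R_d\theta$ is again
drawn from \cite{KL}.

We use none of these results. Besides textbook facts on modular curves, we need
only the classical formulas for a single Siegel function and the boundedness of
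denominators in $q$-expansions. The argument rests on two points.

\begin{enumerate}
\item A product of Siegel functions over Cartan orbits is invariant as soon as
its orders at the cusps are integers. Indeed, the group of $X$ is generated by
elliptic elements, parabolic elements and $\Gamma(12N^2)$, and invariance under
each of these is immediate.
\item If a product with \emph{rational} exponents has level $N$, its exponents
are all congruent modulo $\Z$. This one statement shows both that our products
have full rank and that there are no other units. Neither the Manin--Drinfeld
theorem nor the non-vanishing of $L$-values is needed.
\end{enumerate}

The statement in the second point is essentially due to Kubert and Lang
\cite{KL4}, and so is the method of bounded denominators, Gauss's lemma and a
leading coefficient. We give a compact proof in full. Streng \cite{Streng}
simplified their method for $\Gamma^1(N)$, where he also obtains the rank from
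$q$-expansions. The parabolic part of the first point is a case of the theorem
of Fricke and Wohlfahrt \cite{Wohl}, which we prove directly. Congruence
characters of Siegel products, and conditions at fixed points, also occur in
recent work on the curves between $X_1(N)$ and $X_0(N)$ \cite{NNWZZ}.

\section{Siegel functions}

Let $\HH$ be the upper half-plane. Put $\zeta=e^{2\pi i/N}$,
$q=e^{2\pi i\tau}$ and $t=e^{2\pi i\tau/N}$, with
$t^c=e^{2\pi ic\tau/N}$ for $c\in\Q$. We write $f\sim g$ when $f/g$ is a
non-zero constant. We freely use the surjectivity of
$SL_2(\Z)\to SL_2(\Z/M\Z)$.

For $a=(a_1,a_2)\in\Q^2\setminus\Z^2$, the Siegel function $g_a$ is holomorphic
and nowhere zero on $\HH$. It satisfies the following classical formulas
\cite[Chapter 2, \S1]{KL}, in which $l\in\Z^2$ and $\gamma\in SL_2(\Z)$:
\begin{gather*}
g_a\sim q^{B_2(a_1)/2}\prod_{n\ge1}
(1-e^{2\pi ia_2}q^{n-1+a_1})(1-e^{-2\pi ia_2}q^{n-a_1})
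\qquad(0\le a_1<1),\\
g_{-a}=-g_a,\qquad
g_{a+l}=(-1)^{l_1l_2+l_1+l_2}e^{\pi i(a_1l_2-a_2l_1)}g_a,\qquad
g_a\circ\gamma=\psi(\gamma)g_{a\gamma}.
\end{gather*}
Here $\psi$ is the multiplier of $\eta^2$, a character trivial on $\Gamma(12)$.
If $Na\in\Z^2$ and $\gamma\in\Gamma(12N^2)$, then $a\gamma-a\in12N\Z^2$.
Therefore
\begin{equation}\label{level}
g_a\text{ is invariant under }\Gamma(12N^2)\text{ whenever }Na\in\Z^2.
\end{equation}

Our other input is \emph{bounded denominators}: if a modular function for
$\Gamma(N)$ is holomorphic on $\HH$ and has its expansion in $\Q(\zeta)((t))$,
then a non-zero integer multiple of it lies in $\Z[\zeta]((t))$. This follows
on multiplying by a power of $\Delta$, since the cusp forms of any weight
$\ge2$ for $\Gamma(N)$ have a basis with integer coefficients
\cite[Theorem 3.52]{Shimura}.

Let $V$ be the set of row vectors in $(\Z/N\Z)^2$ that are primitive, that is,
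non-zero modulo $p$. For $v\in V/\{\pm1\}$ fix a lift $\tilde v\in\Z^2$, put
$g_v=g_{\tilde v/N}$, and fix a holomorphic logarithm of $g_v$. For an even
function $m:V\to\Q$, extended by zero to $(\Z/N\Z)^2$, define
\[
u_m=\prod_{v\in V/\{\pm1\}}g_v^{m(v)},\qquad
P_m=\prod_{n\ge1}\ \prod_{y\bmod N}(1-\zeta^yt^n)^{m(n,y)}
\in1+t\,\Q(\zeta)[[t]].
\]
Put $m_\gamma(v)=m(v\gamma)$ and
$\beta(x,y)=\frac N2B_2(\langle x/N\rangle)$. The formulas above give
\begin{equation}\label{expansion}
u_m\circ\gamma^{-1}\sim u_{m_\gamma},\qquad
u_m\sim t^{\,c}P_m\quad\text{with }c=\sum_{v\in V/\{\pm1\}}m(v)\beta(v).
\end{equation}

\begin{prop}\label{exponents}
If $u_m$ is invariant under $\Gamma(N)$, then $m$ is constant modulo $\Z$ on $V$.
\end{prop}

\begin{proof}
By \eqref{expansion}, $u_m$ is a modular function for $\Gamma(N)$, so $P_m$ has
bounded denominators. Fix a prime of $\Z[\zeta]$. On non-zero series with
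bounded denominators, the least valuation of a coefficient is additive under
products, because power series over the residue field form a domain (Gauss's
lemma). A power of $P_m$ lies in $1+t\Z[\zeta][[t]]$, so this least valuation
is $0$ for $P_m$. As $\Gamma(N)$ is normal, the same applies to each
$m_\gamma$. Thus
\[
P_{m_\gamma}\in\Z[\zeta][[t]]\qquad\text{for all }\gamma\in SL_2(\Z).
\]
We use only this property from now on. It is preserved when an even
$\Z$-valued function is added to $m$. So we may assume $0\le m<1$, and must
show that $m$ is constant on $V$.

Suppose that $m(v)$ depends only on $v$ modulo $p^j$, where $1\le j\le k$. This
is true for $j=k$. Put $e=p^{k-j}$ and $\xi=\zeta^e$. Grouping the factors of
$P_m$ according to $y$ modulo $p^j$ gives
\[
P_m=\prod_{n\ge1}\prod_{y=0}^{p^j-1}(1-\xi^yt^{en})^{m(n,y)}
=1-\Big(\sum_{y=0}^{p^j-1}m(1,y)\xi^y\Big)t^e+\cdots.
\]
The sum in parentheses is an algebraic integer, so it lies in $\Z[\xi]$. Hence
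\[
\sum_{y=0}^{p^j-1}m(1,y)Y^y\equiv Q(Y)\sum_{i=0}^{p-1}Y^{ip^{j-1}}
\pmod{\Z[Y]}
\]
for some $Q\in\Q[Y]$ of degree less than $p^{j-1}$, the last sum being the
minimal polynomial of $\xi$. All the numbers $m(1,ip^{j-1})$ are thus congruent
to $Q(0)$ modulo $\Z$, and so they are equal. Apply this to $m_\gamma$, where
$\gamma$ has rows $v$ and $w/\det(v,w)$ modulo $N$. We get
\[
m(v+p^{j-1}w)=m(v)\qquad\text{whenever $v,w$ are independent modulo $p$.}
\]
Now let $v$ and $v'=v+p^{j-1}z$ belong to $V$. Two lines do not cover $\F_p^2$,
so there is a $w$ whose reduction lies neither on $\F_pv$ nor on $z+\F_pv'$.
Then
\[
m(v)=m(v+p^{j-1}w)=m\big(v'+p^{j-1}(w-z)\big)=m(v').
\]
So on $V$ the function $m$ depends only on $v$ modulo $p^{j-1}$. After $k$ such
steps we find that it is constant.
\end{proof}

\section{Non-split Cartan groups}

Identify $x+y\sqrt\epsilon\in A$ with the row $(x,y)$. Since $A$ is local with
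residue field $A/pA=\F_{p^2}$, we have $A^*=V$. The normalizer of the Cartan
subgroup consists of the maps $s\mapsto s\rho$ and $s\mapsto\bar s\rho$ with
$\rho\in A^*$. Its subgroup $C$ of determinant $1$ consists of
\[
s\mapsto s\rho\quad(|\rho|=1),\qquad\qquad s\mapsto\bar s\rho\quad(|\rho|=-1).
\]
Let $\Gamma$ be the inverse image of $C$ in $SL_2(\Z)$. It contains $-I$, and
$X$ is the compactification of $\Gamma\backslash\HH$. Put $U=\sm1101$ and
$S=\sm01{-1}0$.

A binary quadratic form over $\Z/N\Z$ with unit discriminant represents every
unit: this is standard over $\F_p$, and Hensel's lemma lifts the solution. In
particular the norm is surjective. The homomorphism $A^*/\{\pm1\}\to H$,
$s\mapsto[s]$, is therefore onto, and its fibres have $(p+1)p^{k-1}$ elements.

Let $\gamma\in SL_2(\Z)$. Write its first column modulo $N$ as
$\binom{a}{\epsilon b}$ and put $r_\gamma=a+b\sqrt\epsilon\in A^*$. This
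element is characterized by
\begin{equation}\label{column}
T(s\gamma)=T(sr_\gamma)\qquad\text{for all }s\in A^*.
\end{equation}
The following description of the cusps is known (see \cite{Baran}), and the
labelling is that of \cite{Car}.

\begin{prop}\label{cusps}
The map $\gamma\infty\mapsto[r_\gamma]^{-1}$ identifies the cusps of $X$ with
$H$. Every cusp has width $N$.
\end{prop}

\begin{proof}
Taking the first column of $\gamma$ identifies the cusps with the $C$-orbits of
primitive columns modulo $N$. By \eqref{column}, the elements of $C$ send
$r=r_\gamma$ to $r\rho$ with $|\rho|=1$, or to $\bar r\bar\rho$ with
$|\rho|=-1$. These run exactly once through the elements of norm $\pm|r|$. So
the orbits are the fibres of $r\mapsto[r]$, and the action is free. If
$\gamma U^n\gamma^{-1}\in\Gamma$, this matrix fixes the first column of
$\gamma$, so freeness forces $N\mid n$.
\end{proof}

\begin{prop}\label{generators}
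The group $\Gamma$ is generated by $\Gamma(12N^2)$, the $SL_2(\Z)$-conjugates
of $U^N$, and the elements of $\Gamma$ that have a fixed point in $\HH$.
\end{prop}

\begin{proof}
Since $N$ is prime to $12$, the map $\gamma\mapsto(\gamma,(\gamma-I)/N)$ gives
an isomorphism
\[
\Gamma(N)/\Gamma(12N^2)\cong SL_2(\Z/12\Z)\times\mathfrak{sl}_2(\Z/N\Z),
\]
where the second factor is the additive group of matrices of trace zero. It
sends $U^{N^2}$ to $(U,0)$ and $U^{12N}$ to $(I,12E)$, where $E=U-I$. The
conjugates of $U$ generate the first factor. The conjugates $\sm0100$,
$\sm00{-1}0$, $\sm{-1}1{-1}1$ of $E$ generate the second. So the first two
families generate $\Gamma(N)$.

The quotient $C=\Gamma/\Gamma(N)$ is generated by the maps
$\sigma:s\mapsto\bar s\rho$ with $|\rho|=-1$, since they form the complement of
a subgroup of index $2$. Each satisfies $\sigma^2=-I$. For
$\rho=a+b\sqrt\epsilon$ and $v=(x,y)$, the form
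\[
\det(v,v\sigma)=bx^2-2axy+\epsilon by^2
\]
has discriminant $4|\rho|=-4$, so it takes the value $1$ at some $v$. Choose
$\delta\in SL_2(\Z)$ with rows $v,v\sigma$ modulo $N$. Then
$\delta\sigma\equiv S\delta$. So $\sigma$ lifts to
$\delta^{-1}S\delta\in\Gamma$, which fixes $\delta^{-1}(i)$.
\end{proof}

\section{Modular units on non-split Cartan curves}

For $\alpha=\sum\alpha_hh\in\Q[H]$ put
\[
G_\alpha=\prod_{s\in A^*/\{\pm1\}}g_s^{\alpha_{[s]}}.
\]
For $\alpha=h\in H$ this is, up to a constant, the function $G_h^+$ of
\cite{Car}. Since $C$ preserves $[s]$, \eqref{expansion} shows that $\Gamma$
acts on $G_\alpha$ through a character.

Let $\gamma\in SL_2(\Z)$, and let $h=[r_\gamma]^{-1}$ be the cusp
$\gamma\infty$. By \eqref{expansion} and \eqref{column},
$G_\alpha\circ\gamma$ has leading exponent
$\sum_s\alpha_{[s]}\beta(sr_\gamma)=\sum_s\alpha_{h[s]}\beta(s)$ in $t$. This
is the coefficient $(\alpha\theta)_h$ of $h$ in $\alpha\theta$. Thus
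\begin{equation}\label{order}
G_\alpha\circ\gamma\sim t^{(\alpha\theta)_h}(1+c_1t+c_2t^2+\cdots).
\end{equation}
By \eqref{level}, the character of $G_\alpha$ has finite order. So some power
$G_\alpha^M$, $M\ge1$, is a modular unit on $X$. As all widths equal $N$, its
divisor is $M\alpha\theta$. It follows that $\deg\theta=0$, and that
\begin{equation}\label{unique}
\text{a modular unit $f$ with divisor $\alpha\theta$ satisfies }f\sim G_\alpha,
\end{equation}
because $(f/G_\alpha)^M$ has neither zeros nor poles on $X$.

\begin{thm}\label{units}
Up to constants, the modular units on $X$ are the functions $G_\alpha$ with
$\alpha\in R$ and $\alpha\theta\in R$. The divisor of $G_\alpha$ is
$\alpha\theta$.
\end{thm}

\begin{proof}
Suppose that $\alpha$ and $\alpha\theta$ lie in $R$. We check that the
generators of Proposition~\ref{generators} fix $G_\alpha$. For $\Gamma(12N^2)$
this follows from \eqref{level}. For $\gamma U^N\gamma^{-1}$ it follows from
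\eqref{order}, where all exponents are integers. If $\gamma\in\Gamma$ fixes
$\tau_0\in\HH$, then the constant $G_\alpha(\gamma\tau)/G_\alpha(\tau)$ is $1$,
as we see by setting $\tau=\tau_0$. So $G_\alpha$ is a modular unit on $X$,
with divisor $\alpha\theta$.

For the converse put $\nu=\sum_{h\in H}h$, so that
$\nu\theta=(\deg\theta)\nu=0$. By \eqref{unique} and
Proposition~\ref{exponents}, for every $\alpha\in\Q[H]$,
\begin{equation}\label{key}
\alpha\theta\text{ is the divisor of a modular unit}
\ \Longrightarrow\ \alpha\in R+\Q\nu.
\end{equation}
If $\alpha\theta=0$, then \eqref{key} applies to every rational multiple of
$\alpha$, with the unit $1$. All rational multiples of $\alpha_h-\alpha_{h'}$
are then integers, so $\alpha\in\Q\nu$. Thus multiplication by $\theta$ on
$\Q[H]$ has kernel $\Q\nu$, and its image is the whole hyperplane of degree
$0$.

The divisor of any modular unit $f$ is therefore $\alpha\theta$ for some
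$\alpha\in\Q[H]$. By \eqref{key} we may take $\alpha\in R$, and
$f\sim G_\alpha$ by \eqref{unique}.
\end{proof}

\begin{rem}\label{field}
In \cite{Car} modular units are required to lie in the field $F_N$ of modular
functions of level $N$ defined over $\Q(\zeta)$. This gives the same divisors.
Indeed, $F_N$ consists of the functions of level $N$ with expansion in
$\Q(\zeta)((t))$ \cite[Proposition 6.9]{Shimura}, so by \eqref{expansion} it
contains a constant multiple of each unit $G_\alpha$.
\end{rem}

\section{The cuspidal divisor class group}

\begin{prop}\label{integrality}
For $\alpha\in R$, we have $\alpha\theta\in R$ if and only if
$d\mid\deg\alpha$.
\end{prop}

\begin{proof}
In this proof, sums run over one fibre of $A^*/\{\pm1\}\to H$. Choose $\rho$
with $|\rho|=-1$. Multiplication by $\rho$ permutes the fibre. Hence
$\sum s^2$, $\sum s\bar s$ and $\sum\bar s^2$ are killed by $\rho^2-1$, $-2$
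and $\bar\rho^2-1$ respectively. These are units, because
$\rho\not\equiv\pm1\pmod p$. So the three sums vanish, and
$4T(s)^2=(s+\bar s)^2$ gives $\sum T(s)^2=0$ in $\Z/N\Z$.

If $0\le x<N$ represents $T(s)$, then
\[
\beta(s)=\frac{x(x-N)}{2N}+\frac N{12}.
\]
The integers $x(x-N)$ are even, and we have just seen that their sum is
divisible by the odd number $N$. The fibre has $(p+1)p^{k-1}$ elements, so
\[
\theta\equiv\frac{(p+1)p^{2k-1}}{12}\,\nu\pmod R.
\]
Since $\alpha\nu=(\deg\alpha)\nu$ and $p$ is prime to $12$, the claim follows.
\end{proof}

\begin{mainthm}\label{main}
Let $p\ge5$ and $k\ge1$. The divisors of the modular units of $X^+_{ns}(p^k)$,
taken over $\mathbb C$ or in $F_{p^k}$, form the ideal
$R\theta\cap R=R_d\theta$. Hence $\Cl(p^k)$ is an $R$-module, and
\[
\Cl(p^k)\cong R_0/R_d\theta.
\]
\end{mainthm}

\begin{proof}
By Theorem~\ref{units} and Remark~\ref{field}, these divisors form the ideal
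$R\theta\cap R$. It equals $R_d\theta$ by Proposition~\ref{integrality}. The
cuspidal divisors of degree $0$ form the ideal $R_0$.
\end{proof}

The class number formula of \cite{Car} follows quickly. For a character $\chi$
of $H$ put
$B_{2,\chi}=\sum_{s\in A^*/\{\pm1\}}B_2(\langle T(s)/N\rangle)\chi([s])$.

\begin{thm}\label{number}
We have
\[
|\Cl(p^k)|=\frac{24}{\gcd(12,p+1)(p-1)p^{k-1}}
\prod_{\chi\ne1}\Big|\frac{p^k}2B_{2,\chi}\Big|.
\]
\end{thm}

\begin{proof}
The kernel of multiplication by $\theta$ on $R$ is $\Z\nu$, and $\nu\in R_d$ by
Proposition~\ref{integrality}. So $\theta$ acts injectively on $R_0$, with
eigenvalues $\bar\chi(\theta)=\frac N2B_{2,\chi}$ for $\chi\ne1$. The index
$(R_0:R_0\theta)$ is the absolute value of their product. It remains to divide
by the order of
\[
R_d\theta/R_0\theta\cong R_d/(R_0+\Z\nu)\cong d\Z/|H|\Z,
\]
which is $(p-1)p^{k-1}/(2d)$.
\end{proof}

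\section{Explicit calculation}

We illustrate the theorem at two prime levels. In both cases $w=\pm2$
generates $H$.

For $N=5$ one finds $\theta=(w-1)/2$ and $d=2$. So $R_d\theta=R_0$, and the
class group is trivial. Here $\frac52B_{2,\chi}=-1$, which shows that the
absolute value in Theorem~\ref{number} is needed.

For $N=11$ and $\epsilon=-1$, the sums of $\beta$ over the fibres above
$1,w,\dots,w^4$ are $0,1,0,-2,1$. Thus $\theta=w(w-1)(w^2+w-1)$, and $d=1$.
Since $R_0=(w-1)R$, we obtain
\[
\Cl(11)\cong\Z[w]/(1+w+w^2+w^3+w^4,\ w^2+w-1)\cong\Z/11\Z,
\]
with $w$ acting as $3$. Both orders agree with the table in \cite{Car}.

\end{document}
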